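\documentclass[prd,nofootinbib,eqsecnum,tightenlines,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimally Modified Gravity: Exact Constraints beyond General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatially covariant Hamiltonian on the ADM phase space defines a minimally modified gravity when its scalar constraint commutes weakly with itself. The known real, exact solutions of this condition that propagate waves reduce to general relativity in vacuum. We construct an infinite-dimensional family of solutions that do not. We first show that a generic three-metric is equivalent to six free scalar fields, through explicit formulas with finitely many derivatives in both directions. The associated canonical transformation turns every regular first-order Lagrangian for two fields into a local scalar constraint that commutes with itself exactly. The resulting theories have two degrees of freedom and no instantaneous mode. They include birefringent theories, which we prove to be inequivalent to general relativity. The construction covers an open dense set of local data, which excludes flat and other symmetric metrics.
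\end{abstract}

\maketitle

\section{Introduction}

Is general relativity the only local dynamics of a spatial metric with two degrees of freedom and a freely chosen lapse? This question lies behind minimally modified gravity, introduced by Lin and Mukohyama \cite{LM}. Mukohyama and Noui \cite{MN} gave it a Hamiltonian formulation. On the ADM phase space they were led to
\begin{equation}\label{H}
H=\int d^3x\,\sqrt h\,\big[{\cal V}+N{\cal H}_0+N^i{\cal V}_i\big],\qquad
{\cal V}_i=-2\nabla^j\big(\pi_{ij}/\sqrt h\big),
\end{equation}
where ${\cal V}$ and ${\cal H}_0$ are scalars built from $h_{ij}$, $\pi^{ij}$ and their spatial derivatives. They showed that at most two degrees of freedom propagate if
\begin{equation}\label{comm}
\{{\cal H}_0(x),{\cal H}_0(y)\}\approx0 .
\end{equation}
They left open whether this condition is necessary. As solutions they proposed ${\cal H}_0=f({\cal H}_{gr})$, where ${\cal H}_{gr}$ is the scalar constraint of general relativity.

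Other solutions of \eqref{comm} have proved hard to find \cite{Aoki}. At a simple zero of $f$, the $f({\cal H})$ theory is vacuum general relativity with a cosmological constant and a rescaled lapse. Carballo-Rubio, Di Filippo and Liberati \cite{CDL} found a broad set of related models to pass all their tests of equivalence with Einstein's theory. Ultralocal constraints, and constraints independent of the momenta, satisfy \eqref{comm} but propagate no waves by themselves. Uniqueness theorems have been obtained in increasingly large classes by Hojman, Kucha\v r and Teitelboim \cite{HKT}, Farkas and Martinec \cite{FM}, and Gomes and Shyam \cite{GS}.

Three other approaches come close to a new solution. The deformations of Ashtekar's constraint \cite{Krasnov} close exactly, but they are complex or non-Lorentzian, and Lorentzian reality conditions appear to be obstructed \cite{KM}. Higher-curvature corrections can be reduced to two degrees of freedom \cite{GMZ,Barker}, but closure then holds only up to the order of truncation. Finally, one can impose auxiliary constraints \cite{YOGM}, which avoids \eqref{comm} instead of solving it. To our knowledge, no real, local and exact solution of \eqref{comm} with hyperbolic dynamics has been shown to differ from general relativity.

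In this paper we construct such solutions. Our results are the following.
\begin{itemize}
\item[(A)] On an open dense set of local data, the ADM phase space is canonically equivalent to the phase space of six scalar fields. The transformation is explicit and covariant, and both it and its inverse contain finitely many derivatives.
\item[(B)] Every regular first-order Lagrangian for two fields in four dimensions defines on this set a local scalar ${\cal H}_0(h,\pi)$ such that $\sqrt h\,{\cal H}_0$ commutes with itself strongly. With ${\cal V}=0$, the theory \eqref{H} has exactly two degrees of freedom, and they obey the Euler--Lagrange equations of the chosen Lagrangian.
\item[(C)] The two modes can propagate on different light cones. Such a theory is not locally equivalent to general relativity, for any cosmological constant. A continuum of these theories are mutually inequivalent.
\item[(D)] With ${\cal V}\neq0$, every local Hamiltonian theory of two fields is realized in the form \eqref{H}, with an algebraic equation for the lapse.
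\end{itemize}
We also check that \eqref{comm} is necessary as far as local constraints are concerned. The domain in (A) contains no conformally flat metric and no metric with a Killing vector. The new theories therefore settle a structural question, and we do not propose them as cosmological models.

Several ingredients are classical. Parametrized field theory is due to Dirac and Kucha\v r \cite{Dirac,Kuchar}. Curvature scalars were used as coordinates by Bergmann and Komar \cite{BK,PSS}, and the Cotton tensor was used to describe conformal three-geometry by York \cite{York}. Invertible differential substitutions built from chains of derivatives are familiar from flat control systems \cite{FLMR}. In the usual intrinsic coordinates, the metric components still satisfy differential relations. The new step is to find six scalars that satisfy none and yet determine the metric locally.

Section \ref{scalars} treats the simpler phase space of six scalar fields, where \eqref{comm} is easy to solve. Section \ref{gravity} carries these solutions over to gravity and compares them with general relativity. Throughout, \emph{local} means depending on finitely many derivatives at a point, and ``open'' and ``dense'' refer to the space of these derivatives (jets). Smearing functions and variations have compact support.

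\section{Minimally Modified Scalar Theories}\label{scalars}

This section puts parametrized field theory \cite{Dirac,Kuchar} in the form we need. We include the derivations, which are short.

\subsection{Framework: six fields and a vector constraint}

Consider six scalars $X^A$ on a three-manifold, with conjugate densities $P_A$. Spatial diffeomorphisms are generated by
\begin{equation}\label{D}
{\cal D}_i=P_A\,\partial_iX^A .
\end{equation}
We assume that the first three fields $X^a$, $a=1,2,3$, have independent gradients. Let $e_a$ be the dual frame, $e_a(X^b)=\delta_a^b$, and let $J=|\det\partial_iX^a|$. For $I=1,2$ we write
\begin{equation}
T=X^4,\qquad \phi^I=X^{4+I},\qquad p_I=P_{4+I}/J,\qquad T_a=e_a(T),\qquad \phi^I_a=e_a(\phi^I).
\end{equation}
The four fields $Y^\mu=(T,X^a)$ will serve as space-time coordinates.

Choose a Lagrangian ${\cal L}(Y,\phi,\phi_{,0},\phi_{,a})$, where a comma denotes a derivative with respect to $Y^\mu$. Its Legendre transform on a tilted slice is
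\begin{equation}\label{E}
{\cal E}(Y,\phi,T_a,\phi_a,p)=p_Iv^I-{\cal L}\big(Y,\phi,\,v,\,\phi_a-v\,T_a\big),
\end{equation}
where $v^I$ makes the right-hand side stationary. We call ${\cal L}$ regular if this stationary point is non-degenerate on some open set of arguments, and we work on that set. The scalar constraint is
\begin{equation}\label{C}
{\cal C}=P_4+J\,{\cal E}.
\end{equation}

\subsection{Closure of the constraint algebra}

Since ${\cal C}$ does not contain $P_1,P_2,P_3$, the fields $X^a$ can be held fixed in its bracket with itself. We use them as coordinates, so that $J=1$ and $e_a=\partial_a$. Write ${\cal C}[N]=\int N{\cal C}$. Terms with no derivative of a smearing function cancel by antisymmetry, which leaves
\begin{equation}\label{bracket}
\{{\cal C}[M],{\cal C}[N]\}=\int d^3X\,(M\partial_aN-N\partial_aM)
\left(\frac{\partial{\cal E}}{\partial T_a}
+\frac{\partial{\cal E}}{\partial p_I}\frac{\partial{\cal E}}{\partial\phi^I_a}\right).
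\end{equation}
Because \eqref{E} is stationary in $v$, we have
\begin{equation}
\frac{\partial{\cal E}}{\partial p_I}=v^I,\qquad
\frac{\partial{\cal E}}{\partial\phi^I_a}=-\frac{\partial{\cal L}}{\partial\phi^I_{,a}},\qquad
\frac{\partial{\cal E}}{\partial T_a}=v^I\frac{\partial{\cal L}}{\partial\phi^I_{,a}} .
\end{equation}
The last factor in \eqref{bracket} therefore vanishes identically:
\begin{equation}\label{strong}
\{{\cal C}[M],{\cal C}[N]\}=0 .
\end{equation}
As ${\cal C}$ is a scalar density, its bracket with ${\cal D}_i$ vanishes weakly. The four constraints are thus first class. They are also independent, since they can be solved algebraically for $P_1,\dots,P_4$. The number of degrees of freedom is $(12-2\times4)/2=2$.

\subsection{Dynamics}\label{dyn}

With $D=\partial_t-N^i\partial_i$, the canonical action is
\begin{equation}
S=\int dt\,d^3x\,\Big[P_a\,DX^a+P_4\,(DT-N)+J\big(p_I\,D\phi^I-N{\cal E}\big)\Big].
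\end{equation}
Varying $P_a$ and $P_4$ gives $DX^a=0$ and $DT=N$, which determine $N^i$ and $N$. Varying $N^i$ and $N$ gives the constraints, which determine $P_a$ and $P_4$. These eight fields are therefore auxiliary and may be eliminated.

For $N>0$, the map $(t,x)\mapsto Y^\mu$ is a local diffeomorphism with $d^4Y=NJ\,dt\,d^3x$. It sends $D$ to $N\partial_T$ and $e_a$ to $\partial_a+T_a\partial_T$. Regarding $\phi^I$ as functions of $Y$, we find $D\phi^I=N\phi^I_{,0}$ and $\phi^I_a=\phi^I_{,a}+T_a\phi^I_{,0}$. Hence
\begin{equation}
S=\int d^4Y\,\big(p_I\phi^I_{,0}-{\cal E}\big).
\end{equation}
The equation for $p_I$ is $v^I=\phi^I_{,0}$, and eliminating $p_I$ yields
\begin{equation}\label{reduced}
S=\int d^4Y\,{\cal L}(Y,\phi,\phi_{,\mu}).
\end{equation}
A solution is thus a solution $\phi^I(Y)$ of the Euler--Lagrange equations of ${\cal L}$, together with an arbitrary admissible parametrization $Y^\mu(t,x)$. Gauge transformations change the parametrization.

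\subsection{Example: two propagation speeds}

Let $c_I(Y)>0$ and $U_I(Y,\phi^I)$ be arbitrary smooth functions, and take
\begin{equation}\label{Lex}
{\cal L}=\sum_{I=1}^2\Big[\tfrac12(\phi^I_{,0})^2-\tfrac12c_I^2\,\phi^I_{,a}\phi^I_{,a}-U_I\Big].
\end{equation}
Stationarity in $v$ gives $p_I=(1-c_I^2T_aT_a)v^I+c_I^2T_a\phi^I_a$, with no sum over $I$. On slices with $c_I^2T_aT_a<1$ we obtain
\begin{equation}\label{Eex}
{\cal E}=\sum_{I=1}^2\left[\frac{(p_I-c_I^2T_a\phi_a^I)^2}{2(1-c_I^2T_aT_a)}
+\frac12c_I^2\,\phi^I_a\phi^I_a+U_I\right].
\end{equation}
The field equations are the wave equations
\begin{equation}\label{wave}
\phi^I_{,00}-(c_I^2\phi^I_{,a})_{,a}+\partial U_I/\partial\phi^I=0 .
\end{equation}
Their Cauchy problem is locally well posed for free data $(\phi^I,p_I)$. Signals travel at finite speed, and the characteristic cones are
\begin{equation}\label{cones}
{\cal N}_I=\{k_\mu:\ k_0^2=c_I^2\,k_ak_a\}.
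\end{equation}

\section{Extension to gravity}\label{gravity}

We now turn to the Hamiltonian \eqref{H}. We first explain why \eqref{comm} is the equation to solve, and then solve it by identifying the ADM phase space with that of section \ref{scalars}.

\subsection{Necessity of the commutation condition}

Lin and Mukohyama \cite{LM} and Gao and Yao \cite{GY} argued that a condition like \eqref{comm} is needed to avoid an odd number of phase-space variables. The possibility left open in \cite{MN} is that a non-zero bracket with a kernel produces a further constraint. Locally this does not happen.

Let ${\cal V}$ and ${\cal H}_0$ be analytic, put ${\cal C}=\sqrt h\,{\cal H}_0$, and define a differential operator $\Delta$ by $\{{\cal C}[M],{\cal C}[N]\}=\int M\Delta N$. Take analytic data satisfying ${\cal H}_0={\cal V}_i=0$, and suppose that the value $\Delta_0$ of $\Delta$ on these data is not zero. Being skew-adjoint, $\Delta_0$ has order at least one. Pick a point where its principal symbol does not vanish.

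Set $N^i=0$ and $N=\sum_nN_nt^n$. Hamilton's equations determine the coefficient of $t^n$ in $(h,\pi)$ from the data and $N_0,\dots,N_{n-1}$. They also give
\begin{equation}
\dot{\cal C}=\Delta N+\Big\{{\cal C},\int\!\sqrt h\,{\cal V}\Big\}.
\end{equation}
The coefficient of $t^n$ on the right is $\Delta_0N_n$ plus terms already known. By the Cauchy--Kovalevskaya theorem we can choose an analytic germ $N_n$ that cancels it, with $N_0>0$. Then ${\cal C}=0$ to all orders in $t$. The vector constraint is preserved too, because its time derivative is proportional to ${\cal C}\,\partial_iN$.

All such data therefore extend to formal solutions, and no further local constraint arises. Each $N_n$ is fixed up to finitely many functions of two variables, so ${\cal C}$ is not first class. The count is $(12-2\times3-1)/2=5/2$. Two local degrees of freedom thus require \eqref{comm}. This argument does not address restrictions that come from boundary conditions, such as those found in \cite{BR}.

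\subsection{The metric as six scalar fields}

\subsubsection{Two conformal constructions}

Let $C_{ijk}=\nabla_kS_{ij}-\nabla_jS_{ik}$ be the Cotton tensor, with $S_{ij}=R_{ij}-\frac14Rh_{ij}$. It is invariant under $h\to\Omega^2h$. Its square ${\cal K}[h]=C_{ijk}C^{ijk}$ therefore obeys
\begin{equation}\label{scale}
{\cal K}[\Omega^2h]=\Omega^{-6}\,{\cal K}[h].
\end{equation}
No derivative of $\Omega$ appears. A metric with ${\cal K}>0$ can thus be recovered algebraically from the function ${\cal K}[h]$ and the Cotton tensor of any conformally related metric.

Next, given a function $F$ with $dF\neq0$, define
\begin{equation}\label{uq}
u^i=\frac{h^{ij}\partial_jF}{|dF|^2},\qquad q^{ij}=\frac{h^{ij}}{|dF|^2}-u^iu^j .
\end{equation}
Both depend only on $F$ and the conformal class of $h$. They satisfy $u(F)=1$ and $q(dF,\cdot)=0$, and $q$ is a positive inverse metric on the level surfaces of $F$. Conversely, any pair $(u,q)$ with these properties arises from exactly one conformal class, namely that of the inverse metric $u^iu^j+q^{ij}$.

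Since the Lie derivative $L_u\,dF$ vanishes, $L_uq$ is also tangent to the level surfaces. Hence $B=(L_uq)\,q^{-1}$ is an endomorphism of their tangent planes, and we set
\begin{equation}\label{sigma}
\sigma(u,q)={\rm tr}\,B^2-\tfrac12({\rm tr}\,B)^2 .
\end{equation}
Replacing $q$ by $\lambda q$ adds $u(\ln\lambda)$ times the identity to $B$. As $\sigma$ involves only the trace-free part of $B$,
\begin{equation}\label{inv}
\sigma(u,\lambda q)=\sigma(u,q)\qquad\text{for every function }\lambda>0 .
\end{equation}
Equations \eqref{scale} and \eqref{inv} are what make the following map invertible without integration.

\subsubsection{From the metric to the scalars}

Put $F={\cal K}[h]$, construct $u$, $q$ and $\sigma$ from it, and define successively
\begin{equation}\label{Phi}
\begin{gathered}
X^1={\cal K}[h],\qquad X^2=q(d\sigma,d\sigma),\qquad X^3=u(X^2),\qquad X^4=u(X^3),\\
X^5=\frac{q^{23}}{q^{22}},\qquad X^6=\frac{q^{22}q^{33}-(q^{23})^2}{(q^{22})^2},
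\end{gathered}
\end{equation}
where $q^{ab}=q(dX^a,dX^b)$. We call $h$ \emph{generic} if
\begin{equation}\label{generic}
X^1>0,\qquad dX^1\neq0,\qquad X^2>0,\qquad dX^1\wedge dX^2\wedge dX^3\neq0 .
\end{equation}
In that case $q^{22}>0$ and $X^6>0$. The map $X=\Phi(h)$ is covariant, and it is rational in $h$ and its derivatives up to order eight.

\subsubsection{From the scalars to the metric}

Now let $X^A$ be any six scalars with $X^1,X^2,X^6>0$ and $dX^1\wedge dX^2\wedge dX^3\neq0$. Using the frame $e_a$ of section \ref{scalars}, define
\begin{equation}\label{Psi}
\begin{gathered}
u=e_1+X^3e_2+X^4e_3,\qquad
q_0=(e_2+X^5e_3)\otimes(e_2+X^5e_3)+X^6\,e_3\otimes e_3,\\
\sigma=\sigma(u,q_0),\qquad \lambda=\frac{X^2}{q_0(d\sigma,d\sigma)},\qquad
g^{ij}=u^iu^j+\lambda q_0^{ij},\\
h_{ij}=\left(\frac{{\cal K}[g]}{X^1}\right)^{1/3}g_{ij}.
\end{gathered}
\end{equation}
We call the six scalars generic if, in addition, $q_0(d\sigma,d\sigma)>0$ and ${\cal K}[g]>0$. These are inequalities only, so no differential equation relates the $X^A$. The map $h=\Psi(X)$ is covariant and has order six.

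Let us verify that $\Psi(\Phi(h))=h$ for generic $h$. The components of the vector \eqref{uq} in the frame $e_a$ are $u(X^a)=(1,X^3,X^4)$, so it agrees with $u$ in \eqref{Psi}. Since $q^{1b}=0$, the definitions of $X^5$ and $X^6$ give $q=q^{22}q_0$. By \eqref{inv}, the two functions $\sigma$ coincide. The definition of $X^2$ then reads $X^2=q^{22}q_0(d\sigma,d\sigma)$, so $\lambda=q^{22}$. It follows that $g$ is conformal to $h$, and \eqref{scale} shows that the last line of \eqref{Psi} returns $h$. In particular $\Phi(h)$ is generic.

Conversely, let $h=\Psi(X)$ with $X$ generic. Equation \eqref{scale} gives ${\cal K}[h]=X^1$. We have $u(X^1)=1$ and $q_0(dX^1,\cdot)=0$, so \eqref{uq} with $F=X^1$ returns the pair $(u,\lambda q_0)$. By \eqref{inv} it also returns the same $\sigma$. The choice of $\lambda$ gives $\lambda q_0(d\sigma,d\sigma)=X^2$. The remaining four relations in \eqref{Phi} can be read off from the first line of \eqref{Psi}. Hence $h$ is generic and $\Phi(\Psi(X))=X$.

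\subsubsection{Generic metrics are dense}

Each genericity condition says that a rational function of the jets does not vanish. It is therefore enough to exhibit one generic metric.

For an arbitrary metric $g$ and function $F$, the formulas \eqref{uq}, \eqref{sigma} and \eqref{Phi} define $X^2$ and $X^3$ without reference to the Cotton tensor. Take coordinates $(x,y,z)$ with $y>0$, let $F=x$, and choose
\begin{equation}
u=\partial_x+z\,\partial_y+\big(\tfrac12y^2-y\big)\partial_z,\qquad
q_0=\partial_y\otimes\partial_y+\partial_z\otimes\partial_z,\qquad q=\frac{q_0}{16y}.
\end{equation}
Then $L_uq_0=-y\,(\partial_y\otimes\partial_z+\partial_z\otimes\partial_y)$, so $\sigma=2y^2$. This gives $X^2=y$ and $X^3=z$. Thus $X^2\,dF\wedge dX^2\wedge dX^3$ is not identically zero as a rational function of the jets of $(g,F)$.

The function ${\cal K}[g]$ is not identically zero either, because not every metric is conformally flat. So there is a pair $(g,F)$, with $F>0$, for which both are non-zero at a point. The metric $h=({\cal K}[g]/F)^{1/3}g$ has $X^1=F$ and the same $X^2$ and $X^3$. It is generic near that point.

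Consequently, generic jets of metrics are open and dense among all jets of metrics. Likewise, generic jets of scalars are open and dense among those with $X^1,X^2,X^6>0$.

\subsection{The phase space in the new variables}

Linearizing the two maps gives $\delta X=\Phi'\delta h$ and $\delta h=\Psi'\delta X$. Here $\Phi'$ and $\Psi'$ are linear differential operators, inverse to each other. Their formal adjoints are then inverse to each other as well, and we define
\begin{equation}\label{lift}
P=\Psi'^{\dagger}\pi,\qquad \pi=\Phi'^{\dagger}P .
\end{equation}
The momenta $P_A$ are local scalar densities, linear in $\pi^{ij}$ and its first six derivatives. No operator has to be inverted to compute them.

By construction,
\begin{equation}\label{theta}
\int d^3x\,\pi^{ij}\delta h_{ij}=\int d^3x\,P_A\,\delta X^A .
\end{equation}
The change of variables is a bijection on generic fields and on their compactly supported variations. By \eqref{theta} it preserves the symplectic form. It therefore preserves Hamiltonian vector fields and Poisson brackets of local functionals.

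Covariance gives $\Psi'(\xi^i\partial_iX)=L_\xi h$ for any vector field $\xi$. Inserting this variation in \eqref{theta}, we find
\begin{equation}\label{VD}
\sqrt h\,{\cal V}_i=P_A\,\partial_iX^A={\cal D}_i .
\end{equation}
This proves (A). In particular, the ADM vector constraint is solved algebraically for $P_1,P_2,P_3$.

\subsection{A new class of theories}

Given a regular Lagrangian ${\cal L}$, substitute \eqref{Phi} and \eqref{lift} into \eqref{C}. This defines
\begin{equation}\label{new}
{\cal H}_0(h,\pi)=\frac{P_4}{\sqrt h}+\frac{J}{\sqrt h}\,{\cal E}\big(Y,\phi,T_a,\phi_a,p\big),
\end{equation}
which is a real, local, covariant scalar built from $h_{ij}$ and $\pi^{ij}$ alone. For the example \eqref{Eex}, it is a polynomial of degree two in $\pi^{ij}$ and its derivatives.

Since the transformation is canonical, \eqref{strong} becomes
\begin{equation}
\Big\{\int\!\sqrt h\,M{\cal H}_0\,,\ \int\!\sqrt h\,N{\cal H}_0\Big\}=0 ,
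\end{equation}
and \eqref{comm} follows. Take ${\cal V}=0$. The lapse and the shift are non-dynamical and arbitrary. Their momenta, together with ${\cal H}_0$ and ${\cal V}_i$, form eight independent first-class constraints. There are exactly $(20-2\times8)/2=2$ degrees of freedom.

The constraint surface is not empty. After constant shifts of the arguments of ${\cal L}$, its regular domain meets the region $X^1,X^2,X^6>0$, and by density it contains generic jets. One then chooses $p_I$ and solves the constraints for $P_1,\dots,P_4$.

By \eqref{theta} and \eqref{VD}, the canonical action is that of section \ref{dyn} up to a spatial divergence. The theory is therefore equivalent to \eqref{reduced}, which proves (B).

For the Lagrangians \eqref{Lex}, all smooth generic data satisfying the constraints and $c_I^2T_aT_a<1$ have a local evolution, unique up to gauge. It is obtained by solving \eqref{wave}, choosing a parametrization and applying \eqref{Psi} and \eqref{lift}. Genericity is an open condition, so it persists for a short time on any compact region. No elliptic equation is solved at any stage.

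The derivation of \eqref{strong} does not depend on the range of $I$. Matter fields can therefore be added to ${\cal L}$, with arbitrary regular first-order couplings, and the constraint stays first class. No gauge fixing is needed for this.

\subsection{Comparison with general relativity}

An unfamiliar constraint may still describe general relativity in other variables, so we need an invariant. We use the characteristic cones.

Call two theories \emph{locally equivalent} near solutions $s$ and $s'$ if the following holds. There is a map from solutions near $s$ to solutions near $s'$, given by an expression of finite order in space and time derivatives. It has an inverse of the same kind, and both send gauge orbits to gauge orbits. This notion covers local canonical transformations, invertible field redefinitions, and rescalings of the constraints and the lapse.

Let the first theory be \eqref{new} with a Lagrangian \eqref{Lex}. Let the second be another such theory, or vacuum general relativity with any cosmological constant. Denote by ${\cal N}'$ the union of the characteristic cones of the second theory, which consists of at most two quadrics at each point. We show that an equivalence forces each ${\cal N}_I$ to be one of these quadrics.

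We use two facts about the wave front set WF of a distribution \cite{Hor}. First, the wave front set of a solution of a linear equation with scalar principal symbol lies in the characteristic set (Theorem 8.3.1). Second, if WF does not meet the conormal of a hypersurface, the restriction to that hypersurface exists and its wave front set lies in the projection of WF (Theorem 8.2.4).

The gauge-invariant perturbations of $s$ are $\chi^I=\delta\phi^I-\phi^I_{,\mu}\,\delta Y^\mu$. They obey two decoupled linear wave equations with cones ${\cal N}_I$. By local well-posedness, every smooth solution $\chi$ is locally tangent to a family of exact solutions with $\delta Y^\mu=0$.

Linearizing the equivalence thus gives two differential operators ${\cal A}$ and ${\cal B}$ with the following properties. For every solution $\chi$, the perturbation ${\cal A}\chi$ solves the linearized equations about $s'$, and ${\cal B}{\cal A}\chi=\chi$. Moreover, ${\cal B}$ annihilates pure gauge perturbations. These statements extend to distributional $\chi$ by mollifying the Cauchy data.

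In the second theory, ${\cal A}\chi$ is locally gauge equivalent to a perturbation whose wave front set lies in ${\cal N}'$. For general relativity, this is achieved in the de Donder gauge, which is reached by solving a wave equation. For a theory \eqref{new}, it is achieved in the gauge $\delta Y^\mu=0$. The operator ${\cal B}$ is insensitive to this change of gauge, and differential operators do not enlarge wave front sets. Hence
\begin{equation}\label{WF}
{\rm WF}(\chi)\subset{\cal N}' .
\end{equation}

Fix a point and an index $I$. Let $\chi^I$ have the Cauchy data $\chi^I=0$ and $\chi^I_{,0}=\delta$ on the surface of constant $T$ through that point, and let the other component vanish. The delta function is singular in every spatial direction. By the two facts above, for each $k_a\neq0$ at least one of the covectors $(\pm c_I|k|,k_a)$ belongs to ${\rm WF}(\chi^I)$. By \eqref{WF}, it belongs to ${\cal N}'$.

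The two choices of sign and the quadrics of ${\cal N}'$ thus cover the non-zero $k_a$ by finitely many closed sets. One of these sets has non-empty interior. So one quadric of ${\cal N}'$ contains an open piece of ${\cal N}_I$. As a Lorentzian quadratic form in four variables is irreducible, that quadric equals ${\cal N}_I$, as claimed.

General relativity has a single cone. As a result, \emph{wherever $c_1\neq c_2$, the theory \eqref{new} is not locally equivalent to general relativity.} It is therefore also inequivalent to every $f({\cal H})$ theory at a simple zero of $f$.

Between two birefringent theories, an equivalence must match the two pairs of cones. The eigenvalues of one quadratic form in \eqref{cones} relative to the other are proportional to $(1,r^2,r^2,r^2)$, with $r=c_1/c_2$. Hence $r$ is an invariant up to $r\to1/r$. Theories with different constant values of $r>1$ are mutually inequivalent, which proves (C).

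\subsection{Theories with a non-zero ${\cal V}$}

Let ${\cal F}$ be any local Hamiltonian density for two canonical pairs $(\phi^I,p_I)$ on $\mathbb R^3$, with any number of derivatives. Replace its coordinates by $X^a$ and its derivatives by $e_a$. Choose a function $w(X^a)$ such that $T=w$ holds for some generic set of six scalars. Such a $w$ exists because the $X^a$ are local coordinates. Now set
\begin{equation}
\sqrt h\,{\cal H}_0=P_4,\qquad
\sqrt h\,{\cal V}=-P_4+J\Big[{\cal F}+\tfrac12(T-w)^2\Big].
\end{equation}
Condition \eqref{comm} holds trivially. Conservation of $P_4\approx0$ gives $T-w\approx0$. Since $DX^a=0$ and $DT=N-1$, conservation of this constraint gives $N-1\approx0$.

The constraints $P_4$, $T-w$, $N-1$ and $\pi_N$ are second class, with a Dirac matrix that contains no derivatives. Together with the six first-class constraints for spatial diffeomorphisms, they leave $(20-2\times6-4)/2=2$ degrees of freedom. In the gauge $X^a=x^a$, the remaining equations are Hamilton's equations for ${\cal F}$. This proves (D). In particular, any dispersion relation of a local two-field Hamiltonian can be realized without an elliptic equation for the lapse.

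\section{Conclusion}

We have solved the commutation condition of Mukohyama and Noui by a family of real, local and exact constraints \eqref{new}, labelled by an arbitrary regular Lagrangian for two fields. The family contains hyperbolic theories that are provably different from general relativity and from one another. The construction rests on the pair of maps \eqref{Phi} and \eqref{Psi}, which identify a generic three-metric with six free scalars.

Thus locality, spatial covariance, closure of the constraints and hyperbolicity do not single out general relativity on the ADM phase space. They do not even enforce a single light cone. This does not contradict the uniqueness theorems \cite{HKT,FM,GS}. Those assume the standard structure function $h^{ij}$, an ultralocal kinetic term, or corrections to the ADM constraint that can be ordered by their number of derivatives. Our examples show that some additional hypothesis of this kind is indispensable.

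The construction has a definite limitation. A Killing vector would annihilate the three coordinates $X^a$, so generic metrics have none. There is then no isotropic background on which to assign a helicity to the two modes. Moreover, $X^1$ has a critical point on a closed or asymptotically flat slice, so the domain covers only open regions of such a slice. We have not settled whether a non-Einstein solution of \eqref{comm}, of finite order and with propagating waves, can be regular at flat data.

\end{document}
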